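\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{definition}{\begin{Def}\rm}{\end{Def}}
\newtheorem{Not}[theorem]{Notation}
\newenvironment{notation}{\begin{Not}\rm}{\end{Not}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note}\rm}{\end{Note}}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.\ }}{\qed\medskip}
\renewcommand{\th}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\begin{document}

\begin{center}
\LARGE\bf Leonard's theorem in several variables
\end{center}
\begin{center}
Claude\\
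Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\begin{center}\bf Abstract\end{center}
Let $V$ denote a complex vector space whose dimension is the number of partitions in an $n\times d$ rectangle. We consider two commuting families $\{A_r\}_{r=1}^n$, $\{A^*_r\}_{r=1}^n$ in $\text{End}(V)$ with these properties:
\begin{itemize}
\item[(i)] Each family has an eigenbasis indexed by those partitions $\la$.
\item[(ii)] The eigenvalues at $\la$ are the elementary symmetric functions of $n$ scalars, the $i$th of which depends only on $\la_i$.
\item[(iii)] Each family acts on the eigenbasis of the other by band matrices for the dominance order.
\end{itemize}
Under natural nondegeneracy conditions we call this a {\em Leonard system in $n$ variables}. For $n=1$ it is a tridiagonal system with eigenspaces of dimension $1$. We prove that for $n\geq3$ and $d$ sufficiently large, every such system comes from the Koornwinder polynomials or from a limit of them. We also prove the case $d=\infty$: two triangular families of orthogonal symmetric polynomials that are in duality on arbitrary grids are Koornwinder polynomials or limits of these. This extends Leonard's characterization of the Askey--Wilson polynomials to $n\geq3$ variables. The statement is false for $n=2$.
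\end{quote}

\section{Leonard systems}

In this paper all scalars are complex, and $n$ is a positive integer.

We first fix our terms for partitions. Let $\La$ denote the set of integer sequences $\la=(\la_1\geq\cdots\geq\la_n\geq0)$, and put $|\la|=\sum_i\la_i$. For $0\leq d\leq\infty$ let $\La_d=\{\la\in\La\,|\,\la_1\leq d\}$. Let $\ep_1,\ldots,\ep_n$ denote the unit vectors, and put $\om_r=\ep_1+\cdots+\ep_r$. We write $\nu\leq\la$ whenever $\nu_1+\cdots+\nu_k\leq\la_1+\cdots+\la_k$ for $1\leq k\leq n$. We call $\mu,\nu$ {\em $r$-close} whenever $\nu\leq\mu+\om_r$ and $\mu\leq\nu+\om_r$. In this case $|\nu_1-\mu_1|\leq1$, and $|\nu_i-\mu_i|\leq2n$ for all $i$.

Let $S$ denote the algebra of symmetric polynomials in $n$ variables. Let $m_\la$ denote the monomial symmetric polynomial, and put $e_r=m_{\om_r}$. Let $S_d$ denote the span of $\{m_\la\}_{\la\in\La_d}$.

\begin{definition}\label{def:grid}\cite{O1}
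A {\em grid} of diameter $d$ is an array of scalars $\xi_i(m)$ $(1\leq i\leq n,\ 0\leq m\leq d)$ such that
\begin{equation}\label{eq:grid}
\xi_i(m)\neq\xi_j(m')\qquad\qquad(i\leq j,\ m>m').
\end{equation}
We call $\xi_i$ the $i$th {\em row}. For $\mu\in\La_d$ put $\th_\mu=(\xi_1(\mu_1),\ldots,\xi_n(\mu_n))$.
\end{definition}

The points $\th_\mu$ are mutually distinct, even up to rearrangement of coordinates. To see this for $\mu\neq\nu$, cancel the coordinates at which $\mu,\nu$ agree and apply \eqref{eq:grid} to the first one that remains. When a point is used as an argument of symmetric polynomials, we identify it with its rearrangements.

\begin{definition}\label{def:LS}
Let $d$ be finite, and let $V$ denote a vector space of dimension $|\La_d|$. A {\em Leonard system in $n$ variables} on $V$ is a sequence
\[
(\{A_r\}_{r=1}^n;\{E_\la\}_{\la\in\La_d};\{A^*_r\}_{r=1}^n;\{E^*_\la\}_{\la\in\La_d})
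\]
of elements of $\text{End}(V)$ for which (i)--(iv) hold.
\begin{itemize}
\item[(i)] Each of $\{E_\la\}$, $\{E^*_\la\}$ consists of mutually orthogonal idempotents of rank $1$.
\item[(ii)] $A_r=\sum_\la e_r(\th_\la)E_\la$ and $A^*_r=\sum_\la e_r(\th^*_\la)E^*_\la$ for some grids $\xi,\xi^*$.
\item[(iii)] $E^*_\nu A_rE^*_\mu$ is zero unless $\mu,\nu$ are $r$-close, and nonzero if $\nu-\mu=\pm\om_r$.
\item[(iv)] $E_\nu A^*_rE_\mu$ is zero unless $\mu,\nu$ are $r$-close, and nonzero if $\nu-\mu=\pm\om_r$.
\end{itemize}
\end{definition}

For $n=1$ these are the Leonard systems of Terwilliger \cite{T}. By the theorem of Leonard \cite{L}, in the forms given in \cite{BI,T}, they correspond to the $q$-Racah polynomials and their limits.

There are two ways to go beyond this case. One may keep a single variable and allow larger eigenspaces. This gives the tridiagonal systems. Nomura and Terwilliger \cite{NT} extracted a commutativity theorem for these from the band conditions alone, and their classification over an algebraically closed field was completed in \cite{INT}. Alternatively one may keep eigenspaces of dimension $1$ and allow several variables. This is the algebraic side of the search for $P$- and $Q$-polynomial association schemes of higher rank. See \cite{BKZZ,CZ,IT} for definitions and examples in this direction. The multivariable $q$-Racah polynomials of van Diejen and Stokman \cite{vDS} are the model for Definition \ref{def:LS}. Our purpose is to prove a converse of the kind that Leonard proved.

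\section{Dual pairs}

It is convenient to replace a Leonard system by two families of polynomials. This also allows $d=\infty$. We call a family $\{P_\la\}_{\la\in\La_d}$ in $S$ {\em triangular} whenever $P_0=1$ and each $P_\la$ is a linear combination of $\{m_\nu\}_{\nu\leq\la}$ in which $m_\la$ has nonzero coefficient.

\begin{definition}\label{def:pair}
A {\em dual pair} of diameter $d\leq\infty$ consists of grids $\xi,\xi^*$ and triangular families $\{P_\la\}$, $\{P^*_\la\}$ indexed by $\La_d$, for which (i), (ii) hold.
\begin{itemize}
\item[(i)] $P_\la(\th_\mu)=P^*_\mu(\th^*_\la)$ for $\la,\mu\in\La_d$.
\item[(ii)] For $\mu_1<d$ and $1\leq r\leq n$, the product $e_rP_\mu$ is a linear combination of those $P_\nu$ for which $\nu$ is $r$-close to $\mu$. If $\mu-\om_r\in\La$ then $P_{\mu-\om_r}$ has nonzero coefficient. The same holds for $\{P^*_\la\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sources}
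Dual pairs arise in the following two ways.
\begin{itemize}
\item[\rm (i)] A Leonard system in $n$ variables gives a dual pair, which determines the system up to isomorphism.
\item[\rm (ii)] Let $d=\infty$, and suppose the triangular family $\{P_\la\}$ is orthogonal. By this we mean that for some linear functional $\cal M$ on $S$, we have ${\cal M}(P_\la P_\nu)\neq0$ exactly when $\la=\nu$. Then $\{P_\la\}$ satisfies Definition {\rm\ref{def:pair}(ii)}.
\end{itemize}
\end{lemma}

\begin{proof}
(i): For $f\in S$ put $f(A)=\sum_\mu f(\th_\mu)E_\mu$, and define $f(A^*)$ likewise. Pick nonzero vectors $v^*_\la\in E^*_\la V$ and nonzero functionals $v_\mu$ with $v_\mu E_\mu=v_\mu$. Each nonzero $\la\in\La_d$ has the form $\mu+\om_r$ with $\mu\in\La$. So by Definition \ref{def:LS}(iii) and induction, there is a triangular family with $v^*_\la=P_\la(A)v^*_0$. The map $S_d\to V$, $f\mapsto f(A)v^*_0$ is therefore bijective, and Definition \ref{def:pair}(ii) follows for $\{P_\la\}$. In the same way we get $\{P^*_\mu\}$ with $v_\mu=v_0P^*_\mu(A^*)$.

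The invertible matrix $M_{\mu\la}=v_\mu(v^*_\la)$ satisfies
\[
M_{\mu\la}=P_\la(\th_\mu)M_{\mu0}=P^*_\mu(\th^*_\la)M_{0\la}.
\]
So all $M_{\mu0}$, $M_{0\la}$ are nonzero, and after rescaling the bases they equal $1$. This gives Definition \ref{def:pair}(i). The system is recovered from $M$ and the grids.

(ii): The coefficient of $P_\nu$ in $e_rP_\mu$ is ${\cal M}(e_rP_\mu P_\nu)/{\cal M}(P_\nu^2)$. By triangularity it is zero unless $\nu\leq\mu+\om_r$, and nonzero for $\nu=\mu+\om_r$. Its numerator is symmetric in $\mu,\nu$.
\end{proof}

\begin{notation}\label{not}
Fix a dual pair. For $\mu_1<d$ define scalars $w_r(\mu,\nu)$ by $e_rP^*_\mu=\sum_\nu w_r(\mu,\nu)P^*_\nu$. Define a linear map $L_r:S_d\to S_d$ by $L_rP_\la=e_r(\th^*_\la)P_\la$.
\end{notation}

By triangularity, $L_r$ raises neither the total degree nor the degree in a single variable. By Definition \ref{def:pair}(i),
\begin{equation}\label{eq:diff}
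(L_rf)(\th_\mu)=\sum_\nu w_r(\mu,\nu)f(\th_\nu)\qquad\qquad(f\in S_d,\ \mu_1<d).
\end{equation}
If $\ell_\mu$ is the coefficient of $m_\mu$ in $P^*_\mu$, then
\begin{equation}\label{eq:lead}
w_r(\mu,\mu+\om_r)=\ell_\mu/\ell_{\mu+\om_r}\neq0.
\end{equation}

We recall the Koornwinder polynomials $K_\la$ \cite{K}. We view them as elements of $S$ in the variables $x_i=z_i+z_i^{-1}$. They depend on parameters $q,t,t_0,\ldots,t_3$. We take these to be {\em generic}, meaning outside a suitable countable union of hypersurfaces. We will use four facts.
\begin{itemize}
\item[(K1)] The $K_\la$ are triangular and orthogonal \cite{K}.
\item[(K2)] Put $t^*_0=(t_0t_1t_2t_3/q)^{1/2}$ and $t^*_k=t_0t_k/t^*_0$ for $k=1,2,3$. Let $K^*_\la$ have parameters $q,t,t^*_0,\ldots,t^*_3$. Put $\xi_i(m)=z+z^{-1}$ with $z=t_0q^mt^{n-i}$, and define $\xi^*$ likewise from $t_0^*$. Then $K_\la(\th_\mu)/K_\la(\th_0)=K^*_\mu(\th^*_\la)/K^*_\mu(\th^*_0)$ \cite{vD2,S}.
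\item[(K3)] $K_\la$ is an eigenvector, with eigenvalue $t^*_0t^{n-1}(e_1(\th^*_\la)-e_1(\th^*_0))$, of the following operator \cite{K}:
\[
f\mapsto\sum_{i=1}^n\sum_{z=z_i^{\pm1}}\frac{\prod_{k=0}^3(1-t_kz)}{(1-z^2)(1-qz^2)}\prod_{j\neq i}\frac{(1-tzz_j)(1-tz/z_j)}{(1-zz_j)(1-z/z_j)}\,\bigl(f|_{z\to qz}-f\bigr).
\]
\item[(K4)] The part of $K_\la$ of total degree $|\la|$ is the monic Macdonald polynomial with parameters $q,t$ \cite{vD1}.
\end{itemize}
By (K1), (K2) the normalized polynomials form a dual pair. We may apply one invertible substitution $x\mapsto ax+b$ to all variables on the first side, and another on the second side. We call the result a {\em Koornwinder pair}. A dual pair of diameter $d$ is a {\em limit of Koornwinder pairs} whenever its grid entries, and the coefficients of its polynomials, are the limits of the corresponding quantities along one sequence of Koornwinder pairs.

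\begin{definition}\label{def:type}
Abbreviate $z=q^mt^{n-i}$ and $s=m+\kappa(n-i)$. We say that a grid has one of the types below whenever it has the indicated form for some scalars $h,a,a'$.
\begin{center}
\begin{tabular}{c|c|c}
type&$\xi_i(m)$&base\\ \hline
I&$h+az+a'z^{-1}$&$q,t\quad(q\neq0,\pm1;\ t\neq0)$\\
II&$h+as+a's^2$&$\kappa$\\
III$^+$&$h+(-1)^m(a+a's)$&$\kappa$\\
III$^-$&$h+(-1)^{m+n-i}(a+a's)$&$\kappa$
\end{tabular}
\end{center}
\end{definition}

Here is the main result of the paper.

\begin{theorem}\label{thm:main}
For each $n\geq3$ there exists an integer $d_0$ such that {\rm(i), (ii)} hold for every dual pair of diameter $d$ with $d_0\leq d\leq\infty$.
\begin{itemize}
\item[\rm (i)] The two grids have one of the types in Definition {\rm\ref{def:type}}. The type and the base can be taken to be the same for both.
\item[\rm (ii)] The pair is a limit of Koornwinder pairs.
\end{itemize}
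\end{theorem}

By Lemma \ref{lem:sources} the theorem applies to every Leonard system in $n\geq3$ variables with $d\geq d_0$. It also shows that triangularity, orthogonality and duality characterize the Koornwinder polynomials together with their limits. We know of no earlier result of this kind for $n>1$.

\begin{note}
It is a hypothesis that the $i$th coordinate of $\th_\mu$ depends only on $\mu_i$. Beyond \eqref{eq:grid} we assume nothing about the grid entries, and we assume no form for the coefficients of the recurrences. Our proof gives no explicit value for $d_0$.
\end{note}

The closest earlier work is by Okounkov. In \cite{O1} he classified the grids whose interpolation polynomials have the extra vanishing property, and the grids in Definition \ref{def:type} are on his list. In \cite{O2} he obtained the expansion of Lemma \ref{lem:expand} for the Koornwinder polynomials. We do not assume extra vanishing, and we do not use his classification. Lemma \ref{lem:conic} is a variant of the Bochner theorems for difference operators in one variable \cite{GH,VZ}. The last step of Proposition \ref{prop:same} uses the idea behind the Ore--Sato theorem on hypergeometric terms.

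In Sections 3--9 we assume $d=\infty$ and $n\geq3$, and Notation \ref{not} is in force. In Sections 4--7 we show that all rows lie on one conic, that $L_1$ moves one coordinate at a time, and that its coefficients factor. In Sections 8, 9 we construct the approximating Koornwinder pairs. Section 10 treats finite $d$. In Section 11 we show that every type occurs and that the theorem fails for $n=2$. Each result remains true when the two sides of the pair are exchanged.

\section{Some interpolation polynomials}

The polynomials in this section play the part of the polynomials $\tau_i$ in \cite{NT}. We write $\nu\prec\mu$ whenever $|\nu|<|\mu|$, or $|\nu|=|\mu|$ and $\nu_i>\mu_i$ at the last index $i$ where they differ. This total order refines the dominance order. The next lemma is essentially in \cite{KS,O1}.

\begin{lemma}\label{lem:u}
For any grid and $\mu\in\La$, there exists a unique $u_\mu\in S$ of total degree at most $|\mu|$ such that $u_\mu(\th_\nu)=\delta_{\mu,\nu}$ for $|\nu|\leq|\mu|$. It is a linear combination of $\{m_\nu\}_{\nu\preceq\mu}$ in which $m_\mu$ has nonzero coefficient.
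\end{lemma}

\begin{proof}
We construct $u_\mu$ by induction on $n+|\mu|$. Put $\Pi=\prod_i(x_i-\xi_n(0))$. By \eqref{eq:grid}, $\Pi(\th_\nu)=0$ exactly when $\nu_n=0$.

If $\mu_n>0$, multiply $\Pi$ by the polynomial for $\mu-\om_n$ and the grid $\xi_i(m+1)$, and rescale. If $\mu_n=0$, take the polynomial in $n-1$ variables. Expand it in monomial symmetric polynomials of the $x_i-\xi_n(0)$, and read these in $n$ variables. The result has the required values whenever $\nu_n=0$. Correct the other values, in order of increasing $|\nu|$, by subtracting multiples of the $u_\nu$ with $\nu_n>0$ and $|\nu|\leq|\mu|$. These $\nu$ satisfy $\nu\prec\mu$.

Uniqueness follows by counting dimensions.
\end{proof}

Let $u^*_\mu$ denote the corresponding polynomial for $\xi^*$.

\begin{lemma}\label{lem:expand}
There exist nonzero scalars $c_\nu$, with $c_0=1$, such that
\begin{equation}\label{eq:expand}
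P_\la=\sum_\nu c_\nu u^*_\nu(\th^*_\la)\,u_\nu,\qquad\qquad P^*_\mu=\sum_\nu c_\nu u_\nu(\th_\mu)\,u^*_\nu.
\end{equation}
For $|\nu|=|\mu|+1$ let $\rho(\mu,\nu)$ denote the coefficient of $u^*_\nu$ in $e_1u^*_\mu$. Then
\begin{equation}\label{eq:c}
w_1(\mu,\nu)c_\nu=\rho(\mu,\nu)c_\mu,\qquad
\rho(\mu,\nu)=\bigl(e_1(\th^*_\nu)-e_1(\th^*_\mu)\bigr)u^*_\mu(\th^*_\nu).
\end{equation}
\end{lemma}

\begin{proof}
Write $P_\la=\sum_\nu a_{\la\nu}u_\nu$ and $U_{\mu\nu}=u_\nu(\th_\mu)$, and define $a^*,U^*$ likewise. These four matrices are lower triangular for $\prec$, with nonzero diagonal. Duality says $aU^{\sf T}=U^*a^{*\sf T}$. So $U^{*-1}a=(U^{-1}a^*)^{\sf T}$ is both lower and upper triangular. This gives \eqref{eq:expand}.

In particular $P^*_\mu-c_\mu u^*_\mu$ has total degree less than $|\mu|$, and the first equation in \eqref{eq:c} follows. The second holds because $(e_1-e_1(\th^*_\mu))u^*_\mu$ vanishes at $\th^*_\la$ for $|\la|\leq|\mu|$.
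\end{proof}

\section{The conic $C$}

By a {\em test function} we mean a symmetric polynomial $f(X_1,\ldots,X_n)$ whose coefficients may depend on further variables, including $x=(x_1,\ldots,x_n)$. We write $L_rf|_x$ for the result of applying $L_r$ in $X$ and then setting $X=x$.

We call $\mu\in\La$ {\em spread} whenever $\mu_i-\mu_{i+1}>10n$ for $1\leq i\leq n$, where $\mu_{n+1}=0$. We call $\mu$ {\em spread except at $i$} whenever this holds for all indices other than $i$. The spread partitions contain products of arbitrarily long intervals, so the corresponding points $\th_\mu$ are Zariski dense.

\begin{lemma}\label{lem:conic}
There exists a polynomial
\[
C(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho
\]
such that $C(\xi_1(m),\xi_1(m\pm1))=0$ for $m\geq4$.
\end{lemma}

\begin{proof}
Put $g(X)=(X-\xi_2(1))(X-\xi_2(2))$. For $k\geq1$ apply $L_1$ to
\[
\Bigl(e_1(X)-x-\sum_{j\geq2}\xi_j(0)\Bigr)^k\prod_lg(X_l)
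\]
and evaluate at $(x,\xi_2(0),\ldots,\xi_n(0))$. We get a polynomial $Y_k(x)$ of degree at most $k+2$. If $\nu$ is $1$-close to $m\ep_1$ then $\nu_2\leq2$, so the test function vanishes at $\th_\nu$ unless $\nu_2=0$. By \eqref{eq:diff}, at $x=\xi_1(m)$ we therefore have
\begin{equation}\label{eq:Y}
Y_k=v_+\Delta_+^k+v_-\Delta_-^k\qquad\qquad(k\geq1),
\end{equation}
where $\Delta_\pm=\xi_1(m\pm1)-\xi_1(m)$ are distinct and nonzero. For $m\geq4$ the scalars $v_\pm$ are nonzero, by \eqref{eq:grid}, \eqref{eq:lead} and Definition \ref{def:pair}(ii). So $Y_1Y_3-Y_2^2$ is nonzero at these points.

Define $a,b\in\mathbb C(x)$ by requiring $Y_{k+2}=aY_{k+1}-bY_k$ for $k=1,2$. At the above points $a=\Delta_++\Delta_-$ and $b=\Delta_+\Delta_-$. Hence the recurrence holds identically for every $k$. It follows that \eqref{eq:Y} holds over the splitting field of $Z^2-aZ+b$, with $\Delta_\pm$ its two distinct roots and $v_\pm\neq0$. Now
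\[
v_+(\Delta_+-\Delta_-)\Delta_+^k=Y_{k+1}-\Delta_-Y_k.
\]
Apply a valuation and let $k\to\infty$. We find that $\Delta_+$ has no pole over a finite value of $x$, and that $\Delta_+/x$ has no pole over $x=\infty$. The same holds for $\Delta_-$. So $a,b$ are polynomials of degree at most $1,2$ respectively.

Put $C=(y-x)^2-a(y-x)+b$. For $x=\xi_1(m)$ with $m\geq5$, both $C(x,y)$ and $C(y,x)$ vanish at $y=\xi_1(m\pm1)$. So $C(y,x)$ is a scalar multiple of $C(x,y)$. The scalar is $1$ since $C(x,x)=b\neq0$.
\end{proof}

We call scalars $x,y$ {\em adjacent} whenever $C(x,y)=0$.

\begin{lemma}\label{lem:rows}
The following {\rm(i)--(iii)} hold for $1\leq i\leq n$.
\begin{itemize}
\item[\rm (i)] If $w_r(\mu,\nu)\neq0$, then some coordinate of $\th_\nu$ is equal or adjacent to $\xi_i(\mu_i)$.
\item[\rm (ii)] For $m>4n$, the scalars adjacent to $\xi_i(m)$ are $\xi_i(m\pm1)$.
\item[\rm (iii)] If $\mu$ is spread and $w_r(\mu,\nu)\neq0$, then $|\nu_i-\mu_i|\leq1$.
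\end{itemize}
\end{lemma}

\begin{proof}
(i): For $f_0\in S$ put $f=f_0(X)\prod_l(X_l-x_1)C(x_1,X_l)$. Since $r$-close partitions have first parts differing by at most $1$, the polynomial $L_rf|_x$ vanishes at $x=\th_\mu$ for spread $\mu$. So it is zero. Now let $\mu$ be arbitrary, and evaluate at a rearrangement of $\th_\mu$ with first coordinate $\xi_i(\mu_i)$. Choose $f_0$ to isolate the term $\nu$ in \eqref{eq:diff}.

(ii): Let $m\geq4n$. At most three scalars are equal or adjacent to $\xi_i(m)$. So there exists $\mu\in\La$ with $\mu_i=m$ such that no $\xi_j(\mu_j+1)$ with $j\neq i$ is among them. By (i) with $r=n$ and $\nu=\mu+\om_n$, the scalar $\xi_i(m+1)$ is adjacent to $\xi_i(m)$.

(iii): By (ii) and \eqref{eq:grid}, the coordinate in (i) is the $i$th one.
\end{proof}

\section{The functions $W_{r,\delta}$}

Let $\cal C$ denote the curve $C=0$. For $(x,y)\in\cal C$, let $y'=\beta x+\gamma-y$ denote the other scalar adjacent to $x$. Consider a point $(x_i,y_i)_{i=1}^n$ of ${\cal C}^n$. For $\delta\in\{1,0,-1\}^n$, let $x^\delta$ have $i$th coordinate $y_i$, $x_i$, $y'_i$ according as $\delta_i=1,0,-1$. The signed permutations act on ${\cal C}^n$, by permuting the factors and by exchanging $y_i,y'_i$.

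\begin{lemma}\label{lem:W}
There exist unique rational functions $W_{r,\delta}$ on ${\cal C}^n$ such that
\[
(L_rf)(x)=\sum_\delta W_{r,\delta}\,f(x^\delta)\qquad\qquad(f\in S).
\]
The signed permutations permute these functions as they permute the $\delta$. At a point above $\th_\mu$ with $\mu$ spread, $W_{r,\delta}$ is regular and has the value $w_r(\mu,\nu)$, where $\th_\nu=x^\delta$.
\end{lemma}

\begin{proof}
Fix a spread $\mu$, and pick $h\in S$ with distinct values at the $3^n$ points $\th_{\mu+\delta}$. Define
\[
W_{r,\delta}=L_rf_\delta|_x,\qquad\qquad f_\delta=\prod_{\delta'\neq\delta}\frac{h(X)-h(x^{\delta'})}{h(x^\delta)-h(x^{\delta'})}.
\]
This is the only possible choice, and it has the stated value above $\th_\mu$. For $f\in S$ the function $(L_rf)(x)-\sum_\delta W_{r,\delta}f(x^\delta)$ is invariant under the exchanges, so it is a rational function of $x$. By \eqref{eq:diff} and Lemma \ref{lem:rows} it vanishes on a Zariski dense set, so it is zero. The symmetry follows from uniqueness.
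\end{proof}

At other grid points the $x^\delta$ may coincide. The next two lemmas let us work there. Given a component of ${\cal C}^n$, we say that $\delta$ {\em occurs} whenever $\delta=0$ or $W_{1,\delta}$ is not identically zero on that component.

\begin{lemma}\label{lem:isolate}
Consider a point of this component above $\th_\mu$, where $\mu\in\La$ is arbitrary. Suppose that $f\in S$ vanishes at $x^{\delta'}$ for all occurring $\delta'$ other than $\delta$. If $x^\delta=\th_\nu$ for some $\nu\in\La$, then $(L_1f)(\th_\mu)=w_1(\mu,\nu)f(\th_\nu)$. Otherwise $(L_1f)(\th_\mu)=0$.
\end{lemma}

\begin{proof}
For $f_0,h\in S$ put $f_1=f_0(X)\prod(h(X)-h(x^{\delta'}))$, where the product is over the occurring $\delta'$. The polynomial function $L_1f_1|_x$ vanishes generically on the component, and hence everywhere on it. Vary $f_0,h$ and use \eqref{eq:diff}. We find that each $\th_\nu$ with $w_1(\mu,\nu)\neq0$ equals $x^{\delta'}$ for some occurring $\delta'$. The result now follows from \eqref{eq:diff}.
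\end{proof}

\begin{lemma}\label{lem:wall}
Let $\mu$ be spread except at $i$, where $i<n$. Let $\alpha\in\mu+\{1,0,-1\}^n$ satisfy $\alpha_i<\alpha_{i+1}$. Suppose $\nu\in\La$ is $1$-close to $\mu$, and $\th_\nu$ is a rearrangement of $(\xi_j(\alpha_j))_{j=1}^n$. Then
\[
\alpha_i\leq\nu_{i+1}<\alpha_{i+1},\qquad\qquad\alpha_i<\nu_i\leq\alpha_{i+1}.
\]
In particular, if $\mu_i=\mu_{i+1}$ and $\alpha=\mu+\ep_{i+1}$ (resp. $\alpha=\mu-\ep_i$), then $\nu_{i+1}=\mu_{i+1}$ (resp. $\nu_i=\mu_i$).
\end{lemma}

\begin{proof}
By \eqref{eq:grid}, the pair $\xi_i(\nu_i),\xi_{i+1}(\nu_{i+1})$ is a rearrangement of $\xi_i(\alpha_i),\xi_{i+1}(\alpha_{i+1})$. If one of $\nu_i=\alpha_i$, $\nu_{i+1}=\alpha_{i+1}$ holds then both hold, contrary to $\nu_i\geq\nu_{i+1}$. So neither holds. Therefore $\xi_i(\nu_i)=\xi_{i+1}(\alpha_{i+1})$ and $\xi_i(\alpha_i)=\xi_{i+1}(\nu_{i+1})$. Now \eqref{eq:grid} gives $\alpha_i\leq\nu_{i+1}\leq\nu_i\leq\alpha_{i+1}$.
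\end{proof}

If $\cal C$ is reducible, then it is the union of the graphs of two affine maps. By symmetry, either each map is its own inverse, or the maps are $\si$ and $\si^{-1}$ with $\si\neq\si^{-1}$. In the last case we call $\cal C$ {\em directed}.

\begin{proposition}\label{prop:undirected}
If $\cal C$ is not directed, then only $\delta=0$ and $\delta=\pm\ep_i$ occur.
\end{proposition}

\begin{proof}
For each $i$, the points $(\xi_i(m),\xi_i(m+1))$ with $m$ large are dense in $\cal C$. Indeed if $\cal C$ is reducible then they alternate between the two lines, since $\xi_i(m+1)\neq\xi_i(m-1)$. So the points $(\xi_i(\mu_i),\xi_i(\mu_i+1))_{i=1}^n$ with $\mu$ spread are dense in ${\cal C}^n$. At these points $W_{1,\delta}=w_1(\mu,\mu+\delta)$, and this is zero if $\delta_1=\delta_2=1$. Any $\delta$ with two nonzero entries is a signed permutation of such a vector.
\end{proof}

\section{Directed conics}

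In this section we assume that $\cal C$ is directed. Our goal is the conclusion of Proposition \ref{prop:undirected}.

For each $i$ there exists a {\em direction} $\eta_i=\pm1$ such that $\xi_i(m+1)=\si^{\eta_i}\xi_i(m)$ for $m\geq4n$. After an affine substitution, either $\si x=qx$ with $q$ not a root of unity, or $\si x=x+1$. We refer to the second case as $q=1$. Put $\psi(x)=x^{-1}$ if $q\neq1$, and $\psi(x)=x$ if $q=1$. A {\em regular function} means a Laurent polynomial if $q\neq1$, and a polynomial if $q=1$.

The signed permutations are transitive on the components of ${\cal C}^n$. So we may work on the component where $y_i=\si x_i$ for all $i$. There the $W_{r,\delta}$ are rational functions of $x$. Put $B^\pm=W_{1,\pm\ep_1}$. Both are nonzero, since $w_1(\mu,\mu\pm\ep_1)\neq0$ for spread $\mu$.

For $i<n$ there is a map $T_i$ such that $\xi_i(m)=T_i\,\xi_{i+1}(m)$ for $m\geq4n$. If $\eta_i=\eta_{i+1}$ it has the form $x\mapsto cx$ (if $q\neq1$) or $x\mapsto x+c$ (if $q=1$). Otherwise it has the form $x\mapsto c/x$ or $x\mapsto c-x$.

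\begin{lemma}\label{lem:stencil}
Suppose $\delta$ occurs and has at least two nonzero entries. If the $\eta_i$ are all equal then $\delta=\ep_i-\ep_j$ for some $i,j$. Otherwise $\delta=\pm\om_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:W}, for every rearrangement of $\delta$ the partial sums of $(\eta_i\delta_i)_{i=1}^n$ lie in $\{1,0,-1\}$. We may place any two nonzero entries first.

If $\eta_1=\eta_2$ then any two nonzero entries are opposite, so $\delta=\ep_i-\ep_j$. Placing these entries in rows with different directions would give the sum $\pm2$. So all directions agree.

If $\eta_1\neq\eta_2$ then all nonzero entries are equal. Two of the first three rows have the same direction. If $\delta$ had a zero entry, we could put nonzero entries in those two rows and a zero in the third, and get the partial sum $\pm2$. So $\delta=\pm\om_n$.
\end{proof}

\begin{lemma}\label{lem:growth}
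Fix $r$, $j$, and the entries $\delta_l$ for $l\neq j$. Let $v_s$ denote the function $W_{r,\delta}$ with $\delta_j=s$, viewed as a function of $x_j$. Suppose at most $J$ of $v_1,v_0,v_{-1}$ are nonzero.
\begin{itemize}
\item[\rm (i)] Each $v_s$ has a pole of order at most $J-1$ at $\psi(x_j)=\infty$. If $q\neq1$ then it has no pole at $x_j=\infty$.
\item[\rm (ii)] If $J=2$ then $\sum_sv_s$ has no pole at $\psi(x_j)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We work over the field $\mathbb C(x_l\,|\,l\neq j)$. Let $g(X)$ denote the product of the $X-\si^sx_l$ over $l\neq j$ and $s\in\{1,0,-1\}\setminus\{\delta_l\}$. Use the test functions $(e_1(X)-\sum_{l\neq j}\si^{\delta_l}x_l)^k\prod_lg(X_l)$. We find that for $k\geq0$,
\[
\sum_sv_s\,g(\si^sx_j)(\si^sx_j)^k
\]
is a polynomial in $x_j$ of degree at most $k+\deg g$. Let $s,s'$ range over a set of $J$ indices that includes those of the nonzero terms. By Lagrange interpolation, $v_s\,g(\si^sx_j)\prod_{s'\neq s}(\si^sx_j-\si^{s'}x_j)$ is a polynomial of degree at most $J-1+\deg g$. This gives (i), since $g(0)\neq0$. Part (ii) follows from (i) and the case $k=0$, since $g(\si^sx_j)/g(x_j)$ equals $1$ at $\psi(x_j)=\infty$.
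\end{proof}

\begin{lemma}\label{lem:regular}
The functions $W_{r,\pm\om_n}$ and $N^\pm=B^\pm\prod_{j\geq2}(x_1-x_j)$ are regular. For $i<n$, the function $N^{\eta_{i+1}}$ vanishes on $x_2=T_ix_1$, and $N^{-\eta_i}$ vanishes on $x_2=T_i^{-1}x_1$.
\end{lemma}

\begin{proof}
Write $|\delta|=\sum_i\delta_i$. We have $e_n(x^\delta)=q^{|\delta|}e_n(x)$ if $q\neq1$, and $e_1(x^\delta)=e_1(x)+|\delta|$ if $q=1$. So for each $k$ there is a test function $\chi_k$ with regular coefficients, whose value at $x^\delta$ is $1$ if $|\delta|=k$ and $0$ otherwise. Then $W_{r,\pm\om_n}=L_r\chi_{\pm n}|_x$. By Lemma \ref{lem:stencil},
\[
N^\pm=L_1f|_x,\qquad\qquad f=(x_1-\si^{\pm1}x_1)^{-1}\chi_{\pm1}\prod_l(x_1-X_l).
\]
This proves regularity.

Let $\mu$ be spread except at $i$, with $\mu_i=\mu_{i+1}$. Arrange $\th_\mu$ so that $x_1,x_2$ come from rows $i+1,i$ for the first assertion, and from rows $i,i+1$ for the second. By Lemmas \ref{lem:isolate} and \ref{lem:wall}, either $L_1f|_x=0$ or it is a multiple of some $f(\th_\nu)$, where $x_1$ is a coordinate of $\th_\nu$. So $L_1f|_x=0$. These points are dense in the stated hypersurface.
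\end{proof}

\begin{proposition}\label{prop:mixed}
If the $\eta_i$ are not all equal, then they alternate, and only $\delta=0$ and $\delta=\pm\ep_i$ occur.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stencil} and since $n\geq3$, Lemma \ref{lem:growth} applies to $B^\pm$ with $j=2$ and $J=1$. So each of $N^\pm$ is a nonzero polynomial in $x_2$ of degree at most $1$. If $\eta_i=\eta_{i+1}$ for some $i$, then by Lemma \ref{lem:regular} both have a root of the form $cx_1$ (or $x_1+c$ if $q=1$). An index with $\eta_i\neq\eta_{i+1}$ gives one of them a root $c/x_1$ (or $c-x_1$). These cannot both happen, so the directions alternate.

Lemma \ref{lem:growth} applies to $W_{1,\om_n}$ with $J=1$ for every $j$. So this regular function is constant. Pick $i$ with $\eta_i=-1$ and $\eta_{i+1}=1$. Let $\mu$ be spread except at $i$, with $(\mu_i,\mu_{i+1})=(m+1,m)$. Suppose the constant is nonzero. By Lemma \ref{lem:isolate} applied to $\chi_n$, and by Lemma \ref{lem:wall}, the pair $\xi_i(m),\xi_{i+1}(m+1)$ is a rearrangement of $\xi_i(m+1),\xi_{i+1}(m)$. So the two rows agree at $m$ and at $m+1$, contrary to $\eta_i\neq\eta_{i+1}$. Thus $W_{1,\om_n}=0$. An index with $\eta_i=1$, $\eta_{i+1}=-1$ gives $W_{1,-\om_n}=0$ in the same way.
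\end{proof}

\begin{proposition}\label{prop:same}
If the $\eta_i$ are all equal, then only $\delta=0$ and $\delta=\pm\ep_i$ occur.
\end{proposition}

\begin{proof}
We may choose $\si$ so that $\eta_i=1$. We suppose that $W=W_{1,\ep_1-\ep_2}$ is nonzero, and reach a contradiction in three steps.

{\em Step 1: the form of $W$.} Put
\[
g(X)=(X-x_1)(X-\si^{-1}x_1)\prod_{k\geq3}(X-\si^{-1}x_k),\qquad f=\bigl(e_1(X)-e_1(x^{\ep_1})\bigr)\prod_lg(X_l).
\]
By Lemma \ref{lem:stencil}, $f$ vanishes at $x^\delta$ for all occurring $\delta\neq\ep_1-\ep_2$. So $F=L_1f|_x$ equals $W\,g(\si^{-1}x_2)(\si^{-1}x_2-x_2)$ times a nonzero factor free of $x_2$. Also $F$ is a polynomial of degree at most $n+1$ in $x_2$.

We find $n+1$ roots of $F$. By Lemma \ref{lem:isolate}, $F$ vanishes at a rearrangement of $\th_\mu$ unless $x^{\ep_1-\ep_2}=\th_\nu$ for some $\nu$ that is $1$-close to $\mu$ and has $f(\th_\nu)\neq0$. First let $\mu$ be spread except at $1$. In each line of the table, Lemma \ref{lem:wall} shows that such a $\th_\nu$ would have a coordinate that is a root of $g$.
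\begin{center}
\begin{tabular}{c|c|c|c}
$(\mu_1,\mu_2)$&rows $1,2$ supply&coordinate of $\th_\nu$&root of $F$\\ \hline
$(m,m)$&$x_2,x_1$&$x_1$ or $\si^{-1}x_1$&$x_2=T_1x_1$\\
$(m+1,m)$&$x_2,x_1$&$x_1$&$x_2=\si T_1x_1$\\
$(m,m)$&$x_2,x_k\ (k\geq3)$&$\si^{-1}x_k$&$x_2=T_1x_k$
\end{tabular}
\end{center}
Next let $\mu$ be spread except at $n$, with $\mu_n=0$ and $x_2=\xi_n(0)$. By \eqref{eq:grid} the first $n-1$ parts of $\nu$ have sum $|\mu|+1$. So $\nu_n=0$, $\th_\nu=x^{\ep_1}$, and $f(\th_\nu)=0$. Thus $\xi_n(0)$ is also a root. Hence
\begin{equation}\label{eq:pair}
W=v\,\frac{x_2-\xi_n(0)}{x_2-\si^{-1}x_2}\,\frac{(x_2-T_1x_1)(x_2-\si T_1x_1)}{(x_2-x_1)(x_2-\si x_1)}\prod_{k\geq3}\frac{x_2-T_1x_k}{x_2-x_k},
\end{equation}
where $v$ is nonzero and free of $x_2$.

If $q\neq1$ then $\xi_n(0)\neq0$. Otherwise Lemma \ref{lem:rows}(i) with $\mu=0$, $\nu=\om_n$ would give $\xi_j(1)=\xi_n(0)$ for some $j$. So in both cases, the polar part of $W$ at $\psi(x_2)=\infty$ is a nonzero scalar multiple of $v\,\psi(x_2)$. By \eqref{eq:pair} and Lemma \ref{lem:growth} with $j=3$, $J=1$, the function $v$ has no pole at $\psi(x_3)=\infty$.

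{\em Step 2: the form of $B^+$.} By Lemma \ref{lem:regular},
\[
B^+=R\prod_{j\geq2}\frac{T_1x_1-x_j}{x_1-x_j},
\]
where $R$ is regular and symmetric in $x_2,\ldots,x_n$. Apply Lemma \ref{lem:growth} with $j=2$, $J=2$. We find that $R$ is a polynomial of degree $1$ in $\psi(x_2)$, whose leading coefficient is a nonzero scalar multiple of $v$. By symmetry this coefficient is a polynomial in $\psi(x_3)$, so by Step 1 it is free of $x_3$. Therefore
\[
R=b(x_1)\,Z,\qquad\qquad Z=a(x_1)+\psi(x_2)+\cdots+\psi(x_n),
\]
for some rational functions $a,b$ with $b\neq0$.

{\em Step 3: the contradiction.} Abbreviate $W_r=W_{r,\om_r}$. By \eqref{eq:lead} and density,
\begin{equation}\label{eq:cocycle}
W_r(x^{\ep_1})/W_r(x)=B^+(x^{\om_r})/B^+(x).
\end{equation}
Take $r=2$. Consider the orbit of the irreducible hypersurface $Z=0$ under the powers of the shift $x_1\mapsto\si x_1$. The orders of the left side of \eqref{eq:cocycle} along the members of this orbit have sum zero. The only factor of $B^+$ that involves both $x_2$ and $x_3$ is $Z$. So the hypersurface $Z(x^{\om_2})=0$ lies in the orbit. This means that for some integer $k$,
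\[
a(\si^kx_1)-a(x_1)=\psi(\si x_2)-\psi(x_2).
\]
The right side must be constant, so $q=1$. Moreover $k\neq0$, and $a(x_1)-x_1/k$ is constant.

Now take $r=n$. Up to a function of $x_1$, the right side of \eqref{eq:cocycle} is $(Z+s_0/k)/Z$, where $s_0=1+k(n-1)$. Here $s_0\neq0$ since $n\geq3$. For $s\in\mathbb Z$ let $o(s)\geq0$ denote the order of the polynomial $W_n$ along $Z+s/k=0$. Then $o(s-1)-o(s)=\delta_{s,s_0}-\delta_{s,0}$, and $o(s)=0$ for $|s|$ large. So $s_0>0$, and $o(s)=1$ for $0\leq s<s_0$. Thus $W_n$ has degree at least $s_0\geq n\geq3$ in $x_2$. This contradicts Lemma \ref{lem:growth}(i) with $J=3$.
\end{proof}

\section{The polynomial $H$}

We return to an arbitrary conic. By Propositions \ref{prop:undirected}, \ref{prop:mixed} and \ref{prop:same}, only $\delta=0$ and $\delta=\pm\ep_i$ occur. Abbreviate $(x,y)=(x_1,y_1)$, and define
\[
H=W_{1,\ep_1}(y-x)(y-y')\prod_{j\geq2}(x-x_j).
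\]
Then $H$ is obtained by applying $L_1$ to the test function
\begin{equation}\label{eq:test}
\bigl(y'+x_2+\cdots+x_n-e_1(X)\bigr)\prod_l(x-X_l).
\end{equation}
So $H$ is given by a polynomial of total degree at most $n+1$, symmetric in $x_2,\ldots,x_n$. The test function $\prod_l(x-X_l)(y'-X_l)$ gives $H\prod_{j\geq2}(y'-x_j)$, which therefore has degree at most $2$ in each $x_j$ with $j\geq2$. Consequently
\begin{equation}\label{eq:H}
H=\sum_{k=0}^{n-1}(-1)^kH_k(x,y)\,e_k(x_2,\ldots,x_n),\qquad\deg H_k\leq n+1-k.
\end{equation}
Let $\overline H_k$ denote the homogeneous part of $H_k$ of degree $n+1-k$. For a polynomial $F(Q)$ let $\partial F$ denote its divided difference at the roots of $Q^2-\beta Q+1$. At a double root this is the derivative.

\begin{lemma}\label{lem:eig}
For any choice of the polynomials $H_k$ in \eqref{eq:H},
\begin{equation}\label{eq:eig}
\xi^*_i(m+1)-\xi^*_i(m)=\partial\bigl(\overline H_{i-1}(1,Q)\,Q^m\bigr)\qquad(1\leq i\leq n,\ m\geq0).
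\end{equation}
The conics of the two grids have the same $\beta$. Moreover Lemma {\rm\ref{lem:rows}(ii)} holds for all $m\geq1$.
\end{lemma}

\begin{proof}
The polynomial $(L_1-e_1(\th^*_0))f$ is a sum of $n$ terms. The first is the divided difference, at the two roots $y$ of $C(x,y)$, of
\[
H\,\frac{f(y,x_2,\ldots,x_n)-f(x,x_2,\ldots,x_n)}{(y-x)\prod_{j\geq2}(x-x_j)}.
\]
The others are obtained by symmetry. Apply this formula to any monomial $\prod_jx_j^{\la_j}$, and expand in the region $|x_1|\gg\cdots\gg|x_n|\gg1$. In the $i$th term, the product $\prod_{j\neq i}(x_i-x_j)$ has leading term $(-1)^{i-1}x_1\cdots x_{i-1}x_i^{n-i}$. By \eqref{eq:H} no lexicographically larger monomial appears. The given monomial comes only from the summand $x_1\cdots x_{i-1}$ of $e_{i-1}$, and from $\overline H_{i-1}$. So the coefficient of $m_\la$ in $L_1m_\la$ is
\[
e_1(\th^*_\la)=e_1(\th^*_0)+\sum_{i=1}^n\partial\Bigl(\overline H_{i-1}(1,Q)\frac{Q^{\la_i}-1}{Q-1}\Bigr).
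\]
This gives \eqref{eq:eig}.

By \eqref{eq:eig}, the scalar $\xi^*_i(m+1)-\beta\xi^*_i(m)+\xi^*_i(m-1)$ is independent of $m\geq1$. For large $m$ we have $\xi^*_i(m+1)-\beta^*\xi^*_i(m)+\xi^*_i(m-1)=\gamma^*$, where $\beta^*,\gamma^*$ are the coefficients of the conic $C^*$ of $\xi^*$. So $\beta^*=\beta$, and this recurrence holds for all $m\geq1$. Then $C^*(\xi^*_i(m),\xi^*_i(m+1))$ is independent of $m\geq0$, and hence zero. Now exchange the two sides.
\end{proof}

We extend each row to all $m\in\mathbb Z$ by this recurrence. Consider a point above $\th_\mu$ at which $(x,y)=(\xi_i(\mu_i),\xi_i(\mu_i\pm1))$ and $x_2,\ldots,x_n$ are the other coordinates. If $\mu\pm\ep_i\in\La$, then Lemma \ref{lem:isolate} and \eqref{eq:test} give
\begin{equation}\label{eq:Hval}
H=w_1(\mu,\mu\pm\ep_i)(y-x)(y-y')\prod_{j\geq2}(x-x_j).
\end{equation}

\begin{lemma}\label{lem:factor}
Put $G=H_{n-1}$, so that $\deg G\leq2$. Then $G$ is not identically zero on any component of $\cal C$, and $G(\xi_n(0),\xi_n(-1))=0$. There exists a rational function $T$ on $\cal C$ such that $H=G\prod_{j\geq2}(T-x_j)$. For $i<n$ and large $m$,
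\begin{equation}\label{eq:T}
T(\xi_{i+1}(m),\xi_{i+1}(m+1))=\xi_i(m),\qquad T(\xi_i(m),\xi_i(m-1))=\xi_{i+1}(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be spread except at $i$, with $\mu_i=\mu_{i+1}=m$. Take $(x,y)=(\xi_{i+1}(m),\xi_{i+1}(m+1))$ and $x_2=\xi_i(m)$. By \eqref{eq:test} and Lemmas \ref{lem:isolate}, \ref{lem:wall} we have $H=0$. For large $m$ the other parts of $\mu$ can independently take two values each. So by \eqref{eq:H}, $H=0$ for all $x_3,\ldots,x_n$. By symmetry, $H=G\prod_{j\geq2}(\xi_i(m)-x_j)$ at this point $(x,y)$. In the same way, $H=G\prod_{j\geq2}(\xi_{i+1}(m)-x_j)$ at $(\xi_i(m),\xi_i(m-1))$.

The points $(x,y)$ just used are dense in $\cal C$; for alternating directions this uses $n\geq3$. By \eqref{eq:Hval} with $i=1$, the function $H$ is nonzero over each component of $\cal C$. Hence so is $G$, and we may take $T=H_{n-2}/G$.

Finally let $\mu$ be spread except at $n$, with $\mu_n=0$, and take $(x,y)=(\xi_n(0),\xi_n(-1))$. Suppose $x^{\ep_1}=\th_\nu$ with $\nu$ $1$-close to $\mu$. By \eqref{eq:grid} we have $\nu_j=\mu_j$ for $j<n$, so $\nu_n\leq1$. Then \eqref{eq:test} vanishes at $\th_\nu$. By Lemma \ref{lem:isolate} and density, $H=0$ at this $(x,y)$ for all $x_2,\ldots,x_n$. So $G(x,y)=0$.
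\end{proof}

\begin{lemma}\label{lem:noalt}
If $\cal C$ is directed, then all rows have the same direction.
\end{lemma}

\begin{proof}
Otherwise the directions alternate. We use the normalization of Section 6.

Suppose $q\neq1$. By \eqref{eq:T}, on each of the two lines $T$ has the form $c/x$. So $H_0=GT^{n-1}$ is bounded as $x\to\infty$ on each line. Hence $\overline H_0(1,q^{\pm1})=0$. By \eqref{eq:eig} the row $\xi^*_1$ is constant, contrary to \eqref{eq:grid}.

Suppose $q=1$. On each of the two parallel lines $T$ has the form $c-x$. So $T$ is given by a polynomial of degree $1$, whose linear part has the value $-1$ at $(1,1)$. We may take $H_k=GT^{n-1-k}$. Let $\overline G$ denote the quadratic part of $G$. By \eqref{eq:eig} the second difference of $\xi^*_i$ is $(-1)^{n-i}\overline G(1,1)$. This equals $\gamma^*$ for every $i$, so $\overline G(1,1)=0$. Now \eqref{eq:eig} shows that $\xi^*_1,\xi^*_2$ have opposite first differences.

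Let $m$ be large, $\mu=(m+1,m,0,\ldots,0)$, and $\nu=\mu+\ep_2$. Set $x_j=\xi^*_j(0)$ for $j\geq3$ in $u^*_\mu$. By Lemma \ref{lem:u} in two variables, the result is a scalar multiple of
\[
\bigl(x_1+x_2-\xi^*_1(m)-\xi^*_2(m)\bigr)\prod_{k=0}^{m-1}(x_1-\xi^*_2(k))(x_2-\xi^*_2(k)).
\]
So $u^*_\mu(\th^*_\nu)=0$, and $w_1(\mu,\nu)=0$ by \eqref{eq:c}. By \eqref{eq:Hval} and \eqref{eq:T},
\[
G(\xi_2(m),\xi_2(m+1))\,(\xi_1(m)-\xi_1(m+1))\prod_{j\geq3}(\xi_1(m)-\xi_j(0))=0.
\]
Thus $G$ has infinitely many zeros on $\cal C$, contrary to Lemma \ref{lem:factor}.
\end{proof}

\begin{proposition}\label{prop:type}
The grid $\xi$ has one of the types in Definition {\rm\ref{def:type}}.
\end{proposition}

\begin{proof}
We solve $\xi_i(m+1)+\xi_i(m-1)=\beta\xi_i(m)+\gamma$, using Lemma \ref{lem:noalt} and the fact that $\varrho$ is the same for all rows.

Suppose $\beta=q+q^{-1}\neq\pm2$. Then $\xi_i(m)=\varphi(z_iq^m)$, where $\varphi(z)=h+az+a'z^{-1}$ does not depend on $i$. By \eqref{eq:T} we have $T(\varphi(z),\varphi(qz))=\varphi(zz_i/z_{i+1})$ identically in $z$. So $t=z_i/z_{i+1}$ is independent of $i$, and $\xi$ has type I.

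Suppose $\beta=2$. Then $\xi_i(m)=\varphi(m+s_i)$ for one polynomial $\varphi$ of degree $1$ or $2$. As above, $\kappa=s_i-s_{i+1}$ is independent of $i$. So $\xi$ has type II.

Suppose $\beta=-2$. Then $\xi_i(m)=h+(-1)^m\zeta_ia'(m+s_i)$ with $\zeta_i=\pm1$ and $a'\neq0$. By \eqref{eq:T}, on the line $x+y=2h-a'$ we have
\[
T-h=\zeta_i\zeta_{i+1}\bigl(x-h+a'(s_i-s_{i+1})\bigr).
\]
So $\zeta_i\zeta_{i+1}$ and $\kappa=s_i-s_{i+1}$ are independent of $i$, and $\xi$ has type III$^+$ or III$^-$.
\end{proof}

\section{The operator $\cal D$}

In this section we approximate $L_1$ by Koornwinder operators. A tilde marks a term of an approximating sequence, whose index we suppress.

Let $\xi$ denote a grid with one of our types. Use its formula to define $\xi_i(m)$ for all integers $i,m$. Then $\xi$ is a limit of arrays
\begin{equation}\label{eq:approx}
\tilde\xi_i(m)=\tilde h+\tilde a(z+z^{-1}),\qquad\qquad z=\tilde t_0\,\tilde q^{\,m}\,\tilde t^{\,n-i}.
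\end{equation}
For type I this is clear. For the other types let $\varepsilon\to0$, and put $\tilde q=\pm e^\varepsilon$, $\tilde t=\pm e^{\kappa\varepsilon}$. The signs are $(+,+)$, $(-,+)$, $(-,-)$ for the types II, III$^+$, III$^-$ respectively. The claim then follows from the limits
\[
\cosh(\varepsilon s)\to1,\qquad\varepsilon^{-1}\sinh(\varepsilon s)\to s,\qquad2\varepsilon^{-2}(\cosh(\varepsilon s)-1)\to s^2.
\]
After a sufficiently small perturbation, the parameters in \eqref{eq:approx} are generic.

Every array of type I with base $\tilde q,\tilde t$ satisfies
\begin{equation}\label{eq:three}
\xi_{i\mp1}(m)=r_+\xi_i(m\pm1)+r_0\,\xi_i(m)+r_-\xi_i(m\mp1),
\end{equation}
where
\[
r_++r_0+r_-=1,\qquad r_+-r_-=\frac{\tilde t-\tilde t^{-1}}{\tilde q-\tilde q^{-1}},\qquad r_++r_-=\frac{\tilde t+\tilde t^{-1}-2}{\tilde q+\tilde q^{-1}-2}.
\]
For each type the scalars $r_+,r_0,r_-$ converge. So the polynomials $\tilde C$ and $\tilde T=r_+y+r_0x+r_-y'$ converge. Denote the limits by $C$ and $T$. Then $C$ is the conic of $\xi$, and $T$ satisfies \eqref{eq:T}. Hence for the grid of our dual pair, $T$ agrees on $\cal C$ with the function in Lemma \ref{lem:factor}.

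\begin{definition}\label{def:D}
By a {\em parameter array} we mean a pair $(\xi,G)$, where $\xi$ is an infinite grid with one of our types, and $G(x,y)$ is a polynomial of degree at most $2$ that vanishes at $(\xi_n(0),\xi_n(-1))$. For $f\in S$ define
\[
{\cal D}f=\sum_{i=1}^n\ \sum_{y:\,C(x_i,y)=0}\frac{G(x_i,y)}{(y-x_i)(y-y')}\prod_{j\neq i}\frac{T(x_i,y)-x_j}{x_i-x_j}\,\bigl(f|_{x_i\to y}-f\bigr).
\]
\end{definition}

By Section 7, our dual pair has a parameter array for which $L_1=e_1(\th^*_0)+\cal D$.

\begin{lemma}\label{lem:approx}
Given a parameter array and a scalar $c$, there exists a sequence of Koornwinder pairs such that $\tilde\xi\to\xi$, $\tilde\xi^*_n(0)=c$, and $(\tilde L_1-e_1(\tilde\th^*_0))f\to{\cal D}f$ for all $f\in S$. The grids $\tilde\xi^*$ converge to an array $\hat\xi$ that has the form in Definition {\rm\ref{def:type}} for the type and base of $\xi$.
\end{lemma}

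\begin{proof}
Choose generic $\tilde G\to G$, each vanishing at $(\tilde\xi_n(0),\tilde\xi_n(-1))$. The inner sum in Definition \ref{def:D} is a divided difference, so it depends polynomially on the coefficients of $C,T,G$. Hence $\tilde{\cal D}f\to{\cal D}f$.

Parametrize the conic $\tilde C=0$ by $x=\varphi(z)$, $y=\varphi(\tilde qz)$, where $\varphi(z)=\tilde h+\tilde a(z+z^{-1})$. Then $\tilde T=\varphi(\tilde tz)$. Up to scalar factors we have
\[
(y-x)(y-y')=z^{-2}(1-z^2)(1-\tilde qz^2),\qquad\qquad\tilde G=z^{-2}\prod_{k=0}^3(1-\tilde t_kz),
\]
for some generic $\tilde t_1,\tilde t_2,\tilde t_3$. Here we used that $\tilde G$ vanishes at $z=\tilde t_0^{-1}$. So $\tilde{\cal D}$ is a nonzero multiple of the operator in (K3). By an affine substitution on the second side we arrange $\tilde L_1=e_1(\tilde\th^*_0)+\tilde{\cal D}$ and $\tilde\xi^*_n(0)=c$.

The diagonal entries of $\tilde{\cal D}$ converge, and so do the first differences in each row of $\tilde\xi^*$. Thus row $n$ converges. By \eqref{eq:three} all rows converge. The limit row $\hat\xi_n$ satisfies a recurrence with the same $\beta$, so it has the stated form. The limit of \eqref{eq:three} then gives the other rows.
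\end{proof}

\begin{lemma}\label{lem:pieri}
Consider the sequence \eqref{eq:approx} for the grid of our dual pair. For $1\leq k\leq n$ the following scalars do not tend to $0$:
\[
\tilde\pi_k=\frac{(1-\tilde q)(1-\tilde t^{\,k})}{(1-\tilde t)(1-\tilde q\,\tilde t^{\,k-1})}.
\]
\end{lemma}

\begin{proof}
By direct computation, $\tilde\pi_k\to0$ is possible in only two cases. In the first, $\xi$ has type I and $t$ is a root of unity of order $j$, where $2\leq j\leq n$. In the second, $\xi$ has type III$^-$ and $\kappa=0$; here put $j=2$. In both cases $\xi_0=\xi_j$, and for large $m$ the scalar $\xi_1(m)$ differs from each of $\xi_2(m),\ldots,\xi_j(m)$.

Apply \eqref{eq:Hval} with $\mu=m\om_j$, $i=1$, and the upper sign. The right side is nonzero by \eqref{eq:grid} and \eqref{eq:lead}. The left side has the factor $\xi_0(m)-\xi_j(m)=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main} for $d=\infty$}

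\begin{proofof}{Theorem \ref{thm:main} for $d=\infty$}
Take the sequence from Lemma \ref{lem:approx}, with $c=\xi^*_n(0)$. By Lemma \ref{lem:u} we have $\tilde u_\nu\to u_\nu$.

(i): By Proposition \ref{prop:type} and Lemma \ref{lem:approx}, it suffices to show $\hat\xi=\xi^*$. The first differences of both arrays are given by the diagonal entries of $\cal D$. So $\hat\xi_i=\xi^*_i+k_i$ for some scalars $k_i$, with $k_n=0$. The rows of each array lie on a common conic, and this conic is determined by row $n$. Hence $C^*(x+k_i,y+k_i)=C^*(x,y)$. This forces $k_i=0$, unless $\beta=2$ and $\gamma^*=0$.

In the remaining case $C^*$ is directed. By Lemma \ref{lem:noalt}, all first differences of $\xi^*$ equal one nonzero scalar $a^*$. So ${\cal D}P_\la=a^*|\la|P_\la$, and ${\cal D}-a^*|\la|$ is invertible on the polynomials of total degree less than $|\la|$. Therefore $P_\la/c_\la$ is the unique eigenvector for $a^*|\la|$ that agrees with $u_\la$ in top degree, and $\tilde P_\la/\tilde c_\la\to P_\la/c_\la$. Compare coefficients in \eqref{eq:expand}. The coefficient of $u_0$ gives $\tilde c_\la\to c_\la$ for all $\la$. The other coefficients then give $\tilde u^*_\nu(\tilde\th^*_\la)\to u^*_\nu(\th^*_\la)$.

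The polynomial $u^*_{\om_n}$ is a scalar multiple of $\prod_j(x_j-c)$. With $\om_0=0$, the ratio of its values at $\la=\om_n+\om_i$ and $\la=\om_n+\om_{i-1}$ is
\[
1+\frac{\xi^*_i(2)-\xi^*_i(1)}{\xi^*_i(1)-c}.
\]
The same holds with tildes. So $\tilde\xi^*_i(1)\to\xi^*_i(1)$, and again $k_i=0$.

(ii): By (i) we have $\tilde u^*_\nu\to u^*_\nu$. In view of \eqref{eq:expand} it remains to show $\tilde c_\nu\to c_\nu$. We use induction on $|\nu|$. For $\nu\neq0$ let $k$ denote the multiplicity of its largest part, and put $\mu=\nu-\ep_k$.

By (K4) and \eqref{eq:expand}, the top degree part of each $\tilde u^*_\la$ is a scalar multiple of the Macdonald polynomial for $\la$. By Lemma \ref{lem:u} the scalar has a nonzero limit. In the Pieri rule for Macdonald polynomials \cite[Ch.~VI, \S6]{M}, the coefficient for adding the box $\nu/\mu$ is
\[
\prod_{l=1}^{k-1}\frac{(1-\tilde q\,\tilde t^{\,l-1})(1-\tilde t^{\,l+1})}{(1-\tilde q\,\tilde t^{\,l})(1-\tilde t^{\,l})}=\tilde\pi_k.
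\]
Since $\tilde\rho(\mu,\nu)\to\rho(\mu,\nu)$, Lemma \ref{lem:pieri} gives $\rho(\mu,\nu)\neq0$. So $w_1(\mu,\nu)\neq0$ by \eqref{eq:c}. By \eqref{eq:diff} we have $w_1(\mu,\nu)=({\cal D}u_\nu)(\th_\mu)$, and this is the limit of $\tilde w_1(\mu,\nu)$. Therefore
\begin{equation}\label{eq:rec}
\tilde c_\nu=\frac{\tilde\rho(\mu,\nu)\,\tilde c_\mu}{\tilde w_1(\mu,\nu)}\ \longrightarrow\ \frac{\rho(\mu,\nu)\,c_\mu}{({\cal D}u_\nu)(\th_\mu)}=c_\nu.
\end{equation}
\end{proofof}

\section{The proof of Theorem \ref{thm:main} for finite $d$}

Put $k=(2n+1)^n$. At most $k$ partitions are $r$-close to a given one. The {\em initial part} of a dual pair of diameter $d\geq k$ consists of the grid entries with $m\leq k$, and the polynomials indexed by $\La_k$. We first show that the initial part controls the whole pair.

\begin{lemma}\label{lem:boot}
Suppose that the initial parts of a sequence of Koornwinder pairs converge to the initial part of a dual pair of diameter $d\geq k$. Then the sequence converges to the dual pair.
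\end{lemma}

\begin{proof}
The first four entries of a row determine $\tilde\beta$ and $\tilde\gamma$, so these scalars converge. Hence every $\tilde\xi_i(m)$ converges. Write $\hat\th_\nu=\lim\tilde\th_\nu$. Also $\tilde L_r\to L_r$ on $S_k$.

We show by induction along $\prec$ that for $\la\in\La_d$, the point $\hat\th_\la$ is a rearrangement of $\th_\la$, and $\tilde P^*_\la\to P^*_\la$. For $\la\neq0$ write $\la=\mu+\om_r$. Let $\Omega$ denote the set of partitions that are $r$-close to $\mu$. Every member of $\Omega$ other than $\la$ precedes $\la$.

Suppose $\hat\th_\la$ is not a rearrangement of $\th_\la$. Then there exists $h\in S_1$ with $h(\th_\la)\neq h(\hat\th_\nu)$ for all $\nu\in\Omega$. The polynomials $\tilde f=\prod_{\nu\in\Omega}(h-h(\tilde\th_\nu))$ lie in $S_k$ and have a limit $f$. By \eqref{eq:diff} we have $(\tilde L_r\tilde f)(\tilde\th_\mu)=0$. In the limit,
\[
0=(L_rf)(\th_\mu)=w_r(\mu,\la)f(\th_\la),
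\]
contrary to \eqref{eq:lead}. This proves the first assertion.

Now pick $h\in S_1$ that separates the points $\th_\nu$ with $\nu\in\Omega$. The Lagrange polynomials in $h$ for the points $\tilde\th_\nu$ lie in $S_k$ and converge. So \eqref{eq:diff} gives $\tilde w_r(\mu,\nu)\to w_r(\mu,\nu)$ for $\nu\in\Omega$. Solving the recurrence for $\tilde P^*_\la$ and using \eqref{eq:lead}, we get $\tilde P^*_\la\to P^*_\la$. The induction is complete.

Taking $\la=m\om_i$ and using induction on $i$, we find $\tilde\xi_i(m)\to\xi_i(m)$ for $m\leq d$. The same argument applies with the two sides exchanged.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main} for finite $d$}
We view initial parts as points of an affine space. The initial part of a Koornwinder pair is a rational function of $q,t,t_0,t^*_0,t_1,t_2$ and the coefficients of the two substitutions. So the closure of the set of these points is an algebraic variety. Let $\cal K$ denote the set of points of this variety whose grids satisfy Theorem \ref{thm:main}(i). This set is constructible. By Section 9 it contains the initial part of every dual pair of infinite diameter.

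We claim that $\cal K$ contains the initial part of every dual pair of sufficiently large diameter. Suppose not. Definition \ref{def:pair} for $d=\infty$ amounts to countably many constructible conditions on the grid entries and the coefficients of the polynomials. Each condition involves finitely many unknowns. Add the condition that the initial part is not in $\cal K$. By our supposition, any finitely many of these conditions have a common complex solution. All of them are defined over a finitely generated field $\mathbb F\subseteq\mathbb C$. By the compactness theorem they have a common solution in a countable extension of $\mathbb F$, and this extension embeds in $\mathbb C$ over $\mathbb F$. We obtain a dual pair of infinite diameter whose initial part is not in $\cal K$. This contradiction proves the claim.

Part (ii) follows from the claim and Lemma \ref{lem:boot}. By (ii), each row satisfies the recurrence determined by its first four entries. So the formulas of Definition \ref{def:type} extend from $m\leq k$ to $m\leq d$. This gives (i).
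\end{proofof}

\section{Existence, and the case $n=2$}

For $d=\infty$ the proof gives a parametrization.

\begin{theorem}\label{thm:exist}
Assume $n\geq3$ and $d=\infty$. Then {\rm(i), (ii)} hold.
\begin{itemize}
\item[\rm (i)] A dual pair is determined by its parameter array and the scalar $\xi^*_n(0)$.
\item[\rm (ii)] For each of the four types, every parameter array outside a countable union of proper subvarieties belongs to a dual pair.
\end{itemize}
\end{theorem}

\begin{proof}
(i): The sequence in Lemma \ref{lem:approx} depends only on these data, and by Section 9 it converges to the pair.

(ii): The parameter arrays of a given type are parametrized by a subset of an irreducible variety. Define $\xi^*=\hat\xi$, define $c_\nu$ by the right side of \eqref{eq:rec}, and define $P_\la,P^*_\la$ by \eqref{eq:expand}. These depend rationally on the parameters. Suppose that $\xi,\xi^*$ satisfy \eqref{eq:grid}, and that all numerators and denominators on the right in \eqref{eq:rec} are nonzero. Then these objects are limits along the sequence of Lemma \ref{lem:approx}. So they form a dual pair, provided that the coefficients named in Definition \ref{def:pair}(ii) are nonzero. We have thus required that countably many rational functions be nonzero. By Section 9 all the requirements hold at the parameter array of any dual pair. So it suffices to give one dual pair of each type.

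Take orthogonal polynomials $p_a$ in one variable that are in duality on sequences $\vartheta_m,\vartheta^*_m$. We may use the Askey--Wilson, Wilson, or Bannai--Ito polynomials with generic parameters \cite{BI,L,TVZ}. The averages of $\prod_ip_{\la_i}(x_i)$ over the permutations of the variables give a dual pair with $\xi_i(m)=\vartheta_m$. This covers the types I, II and III$^+$. After normalization, the polynomials $\det(p_{\la_i+n-i}(x_j))/\prod_{i<j}(x_i-x_j)$ give a dual pair with $\xi_i(m)=\vartheta_{m+n-i}$. In the Bannai--Ito case this has type III$^-$.
\end{proof}

We finish by showing that the restriction on $n$ is needed. The example is a symmetrization of Meixner polynomials in two variables of the kind introduced by Griffiths \cite{G}.

\begin{proposition}
For $n=2$ there exists a dual pair of orthogonal families that is not a limit of Koornwinder pairs.
\end{proposition}

\begin{proof}
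Fix $c>0$, write $(c)_k=c(c+1)\cdots(c+k-1)$, and let $\xi_i(m)=\xi^*_i(m)=m$. For nonnegative integers $a_1,a_2$ define
\[
Q_{a_1,a_2}=\sum_{k,l\geq0}\frac{k!\,l!}{(c)_{k+l}}\binom{a_1}{k}\binom{a_2}{l}\binom{x_1}{k}\binom{x_2}{l}.
\]
The polynomials $P_\la=P^*_\la=(Q_{\la_1,\la_2}+Q_{\la_2,\la_1})/2$ are triangular and satisfy Definition \ref{def:pair}(i). We have the generating function
\[
\Gamma(s)=\sum_{a_1,a_2}\frac{(c)_{a_1+a_2}}{a_1!\,a_2!}\,Q_{a_1,a_2}\,s_1^{a_1}s_2^{a_2}=\frac{(1-s_2)^{x_1}(1-s_1)^{x_2}}{(1-s_1-s_2)^{c+x_1+x_2}}.
\]
Define a linear functional by ${\cal M}((1+v_1)^{x_1}(1+v_2)^{x_2})=(1+v_1+v_2)^{-c}$, read as an identity of power series in $v_1,v_2$. Then
\[
{\cal M}(\Gamma(s)\Gamma(s'))=(1-s_1s'_2-s_2s'_1)^{-c}.
\]
So ${\cal M}(Q_{a_1,a_2}Q_{b_1,b_2})\neq0$ exactly when $(b_1,b_2)=(a_2,a_1)$. Hence the $P_\la$ are orthogonal, and we have a dual pair by Lemma \ref{lem:sources}(ii).

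Comparing terms of degrees $3$ and $2$, we find that $P_{(2,0)}$ has coefficient $-2$ in $e_1P_{(1,1)}$. For a Koornwinder pair, (K2) and (K3) show that $e_1P_\mu$ involves only $P_\mu$ and the $P_{\mu\pm\ep_i}$. That property passes to limits, so our pair is not such a limit.
\end{proof}

\bigskip\noindent
{\bf Keywords.} Leonard pair, tridiagonal pair, Koornwinder polynomial, duality, interpolation polynomial.

\noindent
{\bf 2020 Mathematics Subject Classification.} 33D52, 05E30, 05E05, 33D45.

\end{document}
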